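\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\Yb}{\overline{Y}}

\title{A short characteristic-free proof of the decomposition\\ of the permutation module $k[G/B]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected reductive group of semisimple rank $r$ over $\overline{\mathbb F}_q$, let $B$ be a Borel subgroup, and let $k$ be any field. Chen and Dong proved that $k[G/B]$ has exactly $2^r$ composition factors, which are pairwise non-isomorphic, and asked for a characteristic-free proof. We give a short one that uses only the standard structure theory of $G$ and Nakayama's lemma. A single generic translation replaces the inductive calculations of the earlier proofs.
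\end{abstract}

\section{Introduction}

Let $G$ be a connected reductive group over $F=\overline{\mathbb F}_q$, identified with its group of $F$-points, and let $p=\operatorname{char}F$. Let $B=TU$ be a Borel subgroup, with maximal torus $T$ and unipotent radical $U$. Let $W$ be the Weyl group, $S$ its set of simple reflections and $\ell$ its length function. Put $r=|S|$, and let $W_J$ be the subgroup generated by $J\subseteq S$.

Let $k$ be any field, and let $M=k[G/B]=kG\otimes_{kB}\operatorname{tr}$ be the permutation module. Following Xi \cite{Xi}, define for $J\subseteq S$
\[
\eta_J=\sum_{z\in W_J}(-1)^{\ell(z)}\,zB,\qquad
M_J=kG\,\eta_J,\qquad
M_J'=\sum_{K\supsetneq J}M_K,\qquad
E_J=M_J/M_J'.
\]
Here $M_K\subseteq M_J$ for $K\supseteq J$, because $\eta_K$ is a signed sum of translates of $\eta_J$, one for each coset in $W_K/W_J$.

\begin{theorem}[{Chen--Dong \cite[Theorem 4.1]{CD2}}]\label{A}
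For every field $k$, the $kG$-modules $E_J$ $(J\subseteq S)$ are irreducible and pairwise non-isomorphic. The module $M$ has exactly $2^r$ composition factors, namely the $E_J$, each occurring once.
\end{theorem}

\paragraph{Previous results.}
Xi \cite{Xi} proved that the $E_J$ are pairwise non-isomorphic, and that the Steinberg module $E_S$ is irreducible when $\operatorname{char}k$ is $0$ or $p$. Yang \cite{Yang} removed this restriction on $k$. Dong \cite{D1} treated rank two and some cases in type $A$ when $\operatorname{char}k\ne p$.

Chen and Dong proved Theorem~\ref{A} in two papers. For $\operatorname{char}k\neq p$ \cite{CD1}, they use self-duality of finite permutation modules, Yang's averaging argument, and an induction with operators attached to the simple reflections. For $\operatorname{char}k=p$ \cite{CD2}, they use two inductions based on commutator calculations with sums over finite root subgroups; one of these can be replaced by results of Carter and Lusztig. They ask for a characteristic-free proof in \cite[\S6, Question (1)]{CD2}.

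Putman and Snowden \cite{PS} then proved that the Steinberg module is irreducible over every infinite ground field, and Dong \cite{D2} extended Theorem~\ref{A} to every algebraically closed ground field. This is the most recent proof I know. It establishes a non-vanishing statement by two inductions and then splits into cases. In equal positive characteristic it computes with ``self-enclosed'' subgroups of $U$. Otherwise it combines results of \cite{PS} with the induction of \cite{CD1}. All these proofs of Theorem~\ref{A} use a basis of $E_J$ derived from the Kazhdan--Lusztig basis.

\paragraph{What is new.}
We give one short argument for all $k$, which answers the question of Chen and Dong. It uses no result from the papers above. We obtain irreducibility from the following stronger statement.

\begin{theorem}\label{B}
Every element of $M_J\setminus M_J'$ generates $M_J$.
\end{theorem}

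As a $U$-module, $E_J$ is in general a sum of several permutation modules. Most of the work in the earlier proofs goes into separating these summands and passing from one to another. We work in $M_J$ instead. There one generic translation (Lemma~\ref{generic}) turns any element of $M_J\setminus M'_J$ into $av$, where $v$ is a $T$-fixed generator of $M_J$ and $a\in kU$ has nonzero augmentation. The torus action then lets us cancel $a$ (Lemma~\ref{torus}).

The plan of making an augmentation nonzero and then using the torus comes from the work on the Steinberg module \cite{Yang,PS}. The statement of Lemma~\ref{torus} is a special case of \cite[Theorem B]{PS}, whose proof depends on the characteristics. Lemma~\ref{basis} is essentially known \cite{D1,CD1,D2}. We prove it by a leading-term argument of the kind used for the Solomon--Tits theorem and for descent bases of $kW$ \cite{Sol,HT}. The ingredients that I believe to be new are the generic translation and the uniform proof of Lemma~\ref{torus}.

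Section~\ref{more} records two by-products: a description of all submodules of $M$ and, using \cite{PS}, an extension to split groups over any infinite field.

\section{Notation and standard facts}

For $J\subseteq S$, put $J'=S\setminus J$ and $P_J=BW_JB$. Let $V_J$ be the unipotent radical of $P_J$, let $w_J$ be the longest element of $W_J$, and put $w_0=w_S$. For $w\in W$, let $\dot w\in G$ be a representative and put
\[
R(w)=\{s\in S:\ell(ws)<\ell(w)\}.
\]
We use the following textbook facts; see \cite[Chapters IV and VI]{Bou} and \cite[Chapter 8]{Spr}.

\begin{itemize}
\item[(F1)] Let $z\in W_K$. Then $\ell(wz)=\ell(w)+\ell(z)$ if $K\cap R(w)=\emptyset$, and $\ell(wz)=\ell(w)-\ell(z)$ if $K\subseteq R(w)$. Also $R(z)\subseteq K$, $R(w_K)=K$, $R(w_0w)=S\setminus R(w)$ and $w_0Sw_0=S$.

\item[(F2)] $G$ is the disjoint union of the cells $BwB=UwB$. If $\ell(wz)=\ell(w)+\ell(z)$, then $BwBzB=BwzB$. We have $P_KwP_J=BW_KwW_JB$. Every subgroup containing $B$ is some $P_K$.

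\item[(F3)] Each cell is irreducible and open in its closure, and $Bw_0B$ is open in $G$. For $s\in S$, we have $BwsB\subseteq\overline{BwB}$ if and only if $s\in R(w)$.

\item[(F4)] $U$ is generated by the root subgroups $U_\beta=\{u_\beta(\xi):\xi\in F\}\cong(F,+)$ with $\beta>0$. For $\tau\in T$ we have $\tau u_\beta(\xi)\tau^{-1}=u_\beta(\beta(\tau)\xi)$, and $\beta(T)=F^\times$. For $\alpha,\beta>0$, the group $[U_\alpha,U_\beta]$ lies in the group generated by the $U_\gamma$ with $\gamma$ of greater height than $\beta$.

\item[(F5)] $V_K$ is a connected normal subgroup of $B$. It fixes a point of $BwB/B$ if and only if $w\in W_K$.
\end{itemize}

Since $F$ is a union of finite fields, every finite subset of $U$ lies in a finite subgroup. We write $\eps\colon kU\to k$ for the augmentation, that is, the sum of the coefficients.

Elements of $G/B$ are called \emph{chambers}. For a chamber $c\subseteq BwB$, put $\ell(c)=\ell(w)$ and $R(c)=R(w)$, and fix $u_c\in U$ with $c=u_cwB$. If $x\in M$ and $X\subseteq G$ is a union of chambers, then $x(X)$ denotes the sum of the coefficients of $x$ at the chambers in $X$.

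\section{Three lemmas}

\subsection*{A triangular basis}

A \emph{leading chamber} of a nonzero $x\in M$ is a chamber of maximal length in its support. Let $\pi_K\colon M\to k[G/P_K]$ be induced by the projection $G/B\to G/P_K$. We make two observations.

\begin{itemize}
\item[(i)] \emph{If $J\cap K\neq\emptyset$, then $\pi_K(M_J)=0$.} Indeed, for $s\in J\cap K$ the terms of $\pi_K(\eta_J)$ indexed by $z$ and $zs$ cancel.

\item[(ii)] \emph{If $R(c)\cap K=\emptyset$, then $c$ is the unique shortest chamber in its fibre over $G/P_K$. So if $c$ is also a leading chamber of $x$, then $\pi_K(c)$ lies in the support of $\pi_K(x)$.} Indeed, write $c=u_cwB$. Any other chamber in $u_cwP_K$ lies in $BwBzB$ for some $1\neq z\in W_K$, so it has length $\ell(w)+\ell(z)$ by (F1) and (F2).
\end{itemize}

For $c=u_cwB$, put $e_c=u_c\dot w\,\eta_{R(c)}\in M_{R(c)}$. By (F1),
\[
e_c=c+(\text{a combination of shorter chambers}).
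\]
Hence the $e_c$ form a basis of $M$.

\begin{lemma}\label{basis}
Let $J\subseteq S$.
\begin{itemize}
\item[\rm(a)] Every leading chamber $c$ of a nonzero element of $M_J$ satisfies $R(c)\supseteq J$.
\item[\rm(b)] $M_J$ has basis $\{e_c:R(c)\supseteq J\}$, and $M'_J$ has basis $\{e_c:R(c)\supsetneq J\}$. In particular, $E_J\ne0$.
\item[\rm(c)] If $x\in M_J\setminus M_J'$, then the support of $\pi_{J'}(x)$ contains $\pi_{J'}(c)$ for some chamber $c$ with $R(c)=J$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $s\in J\setminus R(c)$, then (i) and (ii) contradict each other for $K=\{s\}$.

(b) The $e_c$ with $R(c)\supseteq J$ lie in $M_J$. Given a nonzero $x\in M_J$, subtract $x(c)e_c$ for each leading chamber $c$. By (a) the result lies in $M_J$, and it involves only shorter chambers. Repeating this gives the basis of $M_J$. Summing over $K\supsetneq J$ gives the basis of $M'_J$. Finally, $E_J\neq0$ because $R(w_J)=J$.

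(c) By (i), $\pi_{J'}$ kills $M_J'$. So by (b) we may assume that $x$ is a nonzero combination of the $e_c$ with $R(c)=J$. A longest $c$ occurring in this combination is a leading chamber of $x$, and (ii) applies.
\end{proof}

\subsection*{A generic translation}

\begin{lemma}\label{generic}
Let $J\subseteq S$, and put $Y=Bw_0w_JB$ and $\Omega=Bw_0P_J$. For every finite set $\Gamma\subseteq G$ there is an $h\in Y$ such that, for all $g\in\Gamma$,
\[
hg\in\Omega,\qquad\text{and}\qquad hg\in Y\iff g\in P_{J'}.
\]
\end{lemma}

\begin{proof}
Since $Y$ is irreducible, it suffices to fix $g$ and show that each of the two conditions holds for all $h$ in some nonempty open subset of $Y$.

The set $\Omega$ is a union of translates of $Bw_0B$, so it is open. As $G$ is irreducible, $\Omega$ meets $\Omega g^{-1}$. Put $P=P_{w_0Jw_0}$. By (F2), $\Omega=Bw_0W_JB=PY$. Thus $\Omega g^{-1}$ meets $PY$ and is stable under left multiplication by $P$. So it meets $Y$, and the first condition holds on the nonempty open subset $Y\cap\Omega g^{-1}$.

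Next put $w=w_0w_J$, so that $R(w)=J'$. The group $\{g'\in G:\Yb g'=\Yb\}$ contains $B$, so it is some $P_K$. For $s\in S$, it contains $P_{\{s\}}$ if and only if $YP_{\{s\}}=Y\cup BwsB$ lies in $\Yb$. By (F3) this happens if and only if $s\in R(w)$. Hence $K=J'$.

If $g\in P_{J'}$, then $Y$ and $Yg^{-1}$ are both dense and open in $\Yb$, and the second condition holds on their intersection. If $g\notin P_{J'}$, then $\Yb$ and $\Yb g^{-1}$ are distinct irreducible closed sets of the same dimension. So $Y\setminus\Yb g^{-1}$ is nonempty and open in $Y$, and the second condition holds there.
\end{proof}

\subsection*{Vectors fixed by the torus}

We use Nakayama's lemma in the following form \cite[Corollary 2.5]{AM}: if $A$ is a finitely generated module over a commutative ring and $\mathfrak a$ is an ideal with $\mathfrak aA=A$, then some element of $1+\mathfrak a$ kills $A$.

\begin{lemma}\label{torus}
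Let $v$ be a $T$-fixed vector in a $kB$-module $N$. If $av=0$ for some $a\in kU$ with $\eps(a)\neq0$, then $v=0$.
\end{lemma}

\begin{proof}
Suppose $v\ne0$. Replacing $N$ by a simple quotient of the cyclic module $kBv$, we may assume that $N=kBv=kUv$ is a simple $kB$-module. Since $av\neq\eps(a)v$, the group $U$ acts nontrivially. Let $\beta$ be a positive root of maximal height such that $Z=U_\beta$ acts nontrivially. By (F4), the action of $Z$ commutes with that of $U$, and $T$ normalizes $Z$. So $\sum_{z\in Z}(z-1)N$ is a nonzero $B$-submodule, and it therefore equals $N$. Hence we can write $v$ as a finite sum
\[
v=\sum_j(z_j-1)a_jv,\qquad z_j\in Z,\quad a_j\in kU.
\]

Choose a finite subgroup $H\subseteq U$ containing the $z_j$ and the supports of the $a_j$. Let $\mathfrak a$ be the augmentation ideal of the commutative ring $k[H\cap Z]$, and let $A=kHv$, which is finite-dimensional. Then $\mathfrak aA$ is an $H$-submodule of $A$ containing $v$, so $\mathfrak aA=A$. By Nakayama's lemma, $v$ is killed by an element
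\[
b=\sum_{i=1}^n\lambda_i\,u_\beta(\xi_i),\qquad \lambda_i\in k,\quad \xi_i\in F,\quad \sum_{i=1}^n\lambda_i=1.
\]
Since the action of $b$ commutes with that of $U$, it kills all of $N$. So do its conjugates under $T$. By (F4), the element $\sum_i\lambda_iu_\beta(t\xi_i)$ therefore acts on $N$ as $0$ for every $t\in F^\times$. For $t=0$ it acts as $1$.

Choose distinct $t_0,\dots,t_n\in F$ and take $t=t_j-t_m$. In the image of $kZ$ in $\operatorname{End}_k(N)$, which is a commutative ring, we get
\[
\sum_{i=1}^n\lambda_i\,u_\beta(t_j\xi_i)\cdot u_\beta(-t_m\xi_i)=\delta_{jm}\qquad(0\le j,m\le n).
\]
This writes the identity matrix of size $n+1$ as the product of an $(n+1)\times n$ matrix and an $n\times(n+1)$ matrix. Such a product has determinant $0$. Hence $1=0$ in $\operatorname{End}_k(N)$, a contradiction.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{B}]
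Let $x\in M_J\setminus M'_J$. By Lemma~\ref{basis}(c), $\pi_{J'}(x)\ne0$. After translating $x$ by an element of $G$, we may assume that $x(P_{J'})\neq0$. Apply Lemma~\ref{generic} to representatives of the chambers in the support of $x$, and put $y=hx$. Then $y$ is supported in $\Omega=Bw_0W_JB$, and
\[
y(Y)=x(P_{J'})\neq0.
\]
Define
\[
v=\dot w_0\eta_J=\sum_{z\in W_J}(-1)^{\ell(z)}\,w_0zB,
\qquad
a=\sum_{c\subseteq Bw_0B}y(c)\,u_c\in kU.
\]
The vector $v$ is fixed by $T$ and generates $M_J$.

The elements $y$ and $av$ have the same coefficients on $Bw_0B$. So $y-av\in M_J$ is supported in the cells $Bw_0zB$ with $1\neq z\in W_J$. For such $z$ we have $\emptyset\ne R(z)\subseteq J$, so $R(w_0z)=S\setminus R(z)$ does not contain $J$. By Lemma~\ref{basis}(a), $y=av$.

Since $Y$ is stable under left multiplication by $U$,
\[
0\neq y(Y)=\eps(a)\,v(Y)=(-1)^{\ell(w_J)}\eps(a).
\]
The image of $v$ in $M_J/kGx$ is fixed by $T$ and killed by $a$. By Lemma~\ref{torus} it is zero. Hence $kGx=M_J$.
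\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Each $E_J$ is nonzero by Lemma~\ref{basis}(b), and so it is irreducible by Theorem~\ref{B}.

List the subsets of $S$ as $J_1,\dots,J_{2^r}$ in order of non-increasing size. Put $N_0=0$ and $N_i=M_{J_1}+\dots+M_{J_i}$. By Lemma~\ref{basis}(b), the $e_c$ with $R(c)\in\{J_1,\dots,J_i\}$ form a basis of $N_i$. Hence $N_{2^r}=M$ and $N_{i-1}\cap M_{J_i}=M'_{J_i}$. So the $N_i$ form a composition series of $M$ with $N_i/N_{i-1}\cong E_{J_i}$.

Finally, suppose $E_J\cong E_K$. By (F5), $V_K$ fixes $\eta_K$. So it fixes a nonzero vector of $E_K$, and hence one of $E_J$. Lift the latter to $x\in M_J\setminus M_J'$, and take $c$ as in Lemma~\ref{basis}(c). Since $\pi_{J'}$ kills $M'_J$, the group $V_K$ fixes $\pi_{J'}(x)$ and permutes its finite support in $G/P_{J'}$. Being connected, it fixes the point $\pi_{J'}(c)$. It also preserves lengths of chambers, so it fixes $c$ by (ii). By (F5), $c\subseteq BwB$ for some $w\in W_K$. Thus $J=R(w)\subseteq K$, and by symmetry $J=K$.
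\end{proof}

\section{Two by-products}\label{more}

Nothing in this section is needed for Theorems~\ref{A} and~\ref{B}.

\begin{corollary}\label{lattice}
Every submodule of $M$ is a sum of some of the $M_J$.
\end{corollary}

\begin{proof}
Let $N$ be a submodule, and let $L$ be the sum of the $M_J$ contained in $N$. Suppose that $N/L$ has a composition factor $E_J$. Since $E_J$ occurs only once in $M$, it does not occur in $L$, $M'_J$ or $M/M_J$. As $N/(N\cap M_J)$ embeds in $M/M_J$, it must occur in $N\cap M_J$. So $N\cap M_J\not\subseteq M'_J$. By Theorem~\ref{B}, $M_J\subseteq N$. Then $M_J\subseteq L$, so $E_J$ occurs in $L$, a contradiction. Hence $N=L$.
\end{proof}

The next statement contains the main theorem of \cite{D2}. Unlike everything above, it relies on \cite{PS}. For related results on Grassmannians, see \cite{BR}.

\begin{corollary}
Let $\mathbf G$ be a split connected reductive group over an infinite field $F$, and let $\mathbf B=\mathbf T\mathbf U$ be a Borel subgroup with $\mathbf T$ split. Then Theorems~\ref{A} and~\ref{B} and Corollary~\ref{lattice} hold for $G=\mathbf G(F)$, $B=\mathbf B(F)$ and every field $k$.
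\end{corollary}

\begin{proof}
Facts (F1) and (F2) hold for the groups of $F$-points, so Lemma~\ref{basis} is unchanged.

Apply Lemma~\ref{generic} over $\overline F$. The cell $Y$ is $F$-isomorphic to the product of an affine space and a split torus, so its $F$-points are dense. The proof produces a nonempty open set of suitable $h\in Y$, so we may take $h\in\mathbf G(F)$.

Likewise, the $F$-points of the unipotent radical $\mathbf V_K$ are dense in it. So a finite subset of a flag variety that is stable under $\mathbf V_K(F)$ is fixed pointwise by $\mathbf V_K$. This justifies the uses of (F5) and of connectedness in the proof of Theorem~\ref{A}.

It remains to replace Lemma~\ref{torus}. By \cite[Theorem B]{PS}, if $\mathbb G_m$ acts on a smooth connected unipotent group $\mathbf U$ over an infinite field $F$ with positive weights on its Lie algebra, then every $F^\times$-stable left ideal of $k[\mathbf U(F)]$ that is not contained in the augmentation ideal is the whole ring. Let $\mathbb G_m$ act through the sum of the positive coroots. In the situation of Lemma~\ref{torus}, the annihilator of $v$ in $kU$ is such a left ideal, so $v=0$. The remaining arguments are unchanged.
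\end{proof}

\end{document}
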